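\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cG}{{\cal G}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\nd}[2]{\overset{#1}{#2}}

\begin{document}

\begin{center}
{\Large\bf Anomaly of M5-Branes at Orbifolds with a Reflection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf ABSTRACT}\end{center}
\begin{quote}
We derive the anomaly polynomial of M5-branes at every supersymmetric orbifold $R^5/\Gamma$ for which $\Gamma$ contains an orientation-reversing element. One formula, exact in the number of branes, covers the D-type $(2,0)$ theories, four families of $(1,0)$ theories which generalize them, and the orbi-instanton theories of all ADE types with arbitrary $E_8$ holonomy. The contribution of the fixed point is computed locally from the equivariant index theorem. For $R^5/Z_2$ this removes the mismatch in Yi's computation, without a counter-term. We check the formula against the tensor branch for all four families, and for D- and E-type orbi-instantons with trivial holonomy and with two nontrivial ones.
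\end{quote}

\section{Introduction}

The anomaly of a six-dimensional theory of M5-branes must cancel against that of the surrounding M-theory fields, so it can be found without a Lagrangian. Freed, Harvey, Minasian and Moore (FHMM) \cite{fhmm} and Harvey, Minasian and Moore (HMM) \cite{hmm} did this in flat space. Yi \cite{yi} treated $N$ branes at $R^5/Z_2$ and obtained
\be
N\cJ_8+N(2N-1)(2N-2)\,\frac{p_2(\cN)}{24}, \label{yi}
\ee
where $\cJ_8$ is the anomaly of a free $(2,0)$ tensor multiplet and $\cN$ is the normal bundle. One ingredient, an inflow $-\cJ_8/2$ at the fixed point, was inferred from the consistency of $T^5/Z_2$. A direct one-loop estimate missed this value by a term that was attributed to an unknown counter-term.

Equation (\ref{yi}) is by now well established. Anomaly matching on the tensor branch \cite{osty,intr2} confirms Intriligator's formula \cite{intr1} for all ADE $(2,0)$ theories, and applies to any $(1,0)$ theory whose tensor branch is known. The M-theory side is less complete. For $\Gamma\subset SU(2)$ the inflow was worked out by Ohmori, Shimizu, Tachikawa and Yonekura (OSTY) \cite{osty}; see also \cite{bbmn}. When $\Gamma$ reverses orientation, there are two cases.

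If $\Gamma$ contains a pure reflection, the branes lie on a Ho\v rava--Witten wall and give the orbi-instanton theories \cite{am,cm}. For A-type singularities, Mekareeya, Ohmori, Tachikawa and Zafrir \cite{motz} found by comparison with the tensor branch that the classical inflow needs a correction. Zhang \cite{zhang} recently identified that correction with a fixed-point sum on the wall, and his is the work closest to ours in method. D- and E-type orbi-instantons have been studied through their tensor branches \cite{atomic,fr,bmzz}.

Otherwise there is no wall. Okazaki \cite{okazaki} has recently studied these orbifolds, proposed their tensor branches, and related the anomalies of the proposed quivers to those of conformal matter. Some of the quivers are absent from the F-theory classification, so an independent computation is needed. We know of no inflow derivation of their full anomaly. Even for $R^5/Z_2$, the recent treatment \cite{bdm} fixes the $N$-independent term by a subtraction.

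In this paper we treat all of these orbifolds together. The anomaly polynomial is
\be
\boxed{\begin{aligned}
A={}&\frac{1}{\gamma c}\left(\frac{\cG^3}{6}+\cG I_8\right)-\cG\,(J+\kappa)-\frac12 I_V(F)\\
&+\frac{1}{4\gamma}\sum_{g\in\Gamma_1}\left[\cA(\cT)\,
\frac{\ch\,\cT-2+t_g\,x+2\,\ch_gE}{x-t_g}\right]_8 .
\end{aligned}} \label{main}
\ee
Here $|\Gamma|=2\gamma$, and the sum is over the orientation-reversing elements, which act on $C^2$ by $g\in SU(2)$ with trace $t_g$. The classes $c$ and $x$ are the second Chern class and the Chern character of the $SU(2)_R$ doublet. The four-form $\cG$ is linear in the M5 charge. The bundle $E$ is the $E_8$ adjoint bundle on the wall, and is zero if there is no wall. The remaining symbols are defined in section 2.

No tensor branch is needed to evaluate (\ref{main}). In particular it gives, to our knowledge for the first time, the anomaly of every D- and E-type orbi-instanton in closed form, in terms of the adjoint character of its holonomy.

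Section 2 collects the known results that we take as input. Section 3 derives (\ref{main}) and recovers (\ref{yi}). Section 4 compares it with the tensor branch, and section 5 discusses what remains open.

\section{Anomaly Inflow onto M5 Branes}

Let $\cT$ be the world-volume tangent bundle and $p_i=p_i(\cT)$. We write $R^5=C^2\times R$, with $SU(2)_L\times SU(2)_R$ acting on $C^2$. Except in section 3.3, only $SU(2)_R$ carries a background, so the $C^2$ bundle has Euler class $c$ and first Pontryagin class $-2c$. We use
\be
x=2-c+\frac{c^2}{12}-\cdots,\qquad
\cA(\cT)=1-\frac{p_1}{24}+\cA_8+\cdots,\qquad \cA_8=\frac{7p_1^2-4p_2}{5760}.
\ee
For a gauge field $F$, the instanton density is $\kappa={\rm Tr}F^2/4$, where $\tr_{adj}F^2=h\,{\rm Tr}F^2$ and $h$ is the dual Coxeter number. The $(1,0)$ hyper, vector and tensor multiplets have anomalies \cite{agw,osty}
\begin{align}
I_H&=\frac{\tr_RF^4}{24}+\frac{p_1\tr_RF^2}{48}+\dim R\;\cA_8,\nonumber\\
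I_V(F)&=-\frac{\tr_{adj}F^4}{24}-h\kappa\left(c+\frac{p_1}{12}\right)
-D\left(\frac{c^2}{24}+\frac{cp_1}{48}+\cA_8\right),\label{mult}\\
I_T&=\frac{c^2}{24}+\frac{cp_1}{48}+29\cA_8-\frac{p_1^2}{32},\nonumber
\end{align}
with $D$ the dimension of the gauge group. From now on, a ``contribution'' is a contribution to the world-volume anomaly $A$, which is minus the inflow. We need three known results.

The first is the FHMM--HMM prescription \cite{fhmm,hmm}. The topological couplings of M-theory contribute the integral, over the surface linking the branes, of
\be
P(G)=\frac{G^3}{6}+GI_8,\qquad
I_8=-\frac1{48}\left(p_2-\frac{p_1^2}{4}\right)(\cT\oplus\cN)
=\frac{cp_1}{48}+30\cA_8-\frac{p_1^2}{32}.
\ee
One M5-brane sources one unit of $G$. For $n$ branes in flat space the integral is $nI_8+n^3p_2(\cN)/24$, and for $n=1$ it equals
\be
\cJ_8=\frac1{48}\left(p_2(\cN)-p_2+\frac{(p_1-p_1(\cN))^2}{4}\right).\label{J8}
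\ee

The second concerns a singularity $C^2/\Gamma_0$, with $\Gamma_0\subset SU(2)_L$ of order $\gamma$. It supports a seven-dimensional vector multiplet, whose ADE algebra $\mathfrak g$ has rank $r$, dimension $D$ and dual Coxeter number $h$. The integral of the Euler form over its resolution is $\chi=r+1-1/\gamma$. According to OSTY, each half-line of such singularities ending on the branes contributes
\be
-\cG\,(J+\kappa)-\frac12I_V(F),\qquad J=\frac{\chi}{48}(4c+p_1), \label{line}
\ee
where $\cG$ is the value of $G$ at the point where the half-line meets the link. The first term comes from the seven-dimensional coupling to $C$, and the second from the boundary condition on the gaugino. For a single M5-brane between two half-lines, with gauge fields $F$ and $F'$, one gets the anomaly $A_{cm}$ of minimal conformal matter:
\be
A_{cm}+I_T+\frac{(\kappa-\kappa')^2}{2}
=\frac{\gamma^2c^2}{24}+I_8-\gamma c\left(J+\frac{\kappa+\kappa'}{2}\right)
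-\frac{I_V(F)+I_V(F')}{2}. \label{cm}
\ee
OSTY also obtained (\ref{cm}) independently from the tensor branch.

The third concerns the Ho\v rava--Witten wall \cite{hw}, for which we follow the conventions of \cite{ost}. Let $\kappa_E$ be the $E_8$ instanton density. On the wall, $G$ equals
\be
K=\frac c2-\frac{p_1}{4}-\kappa_E .
\ee
The cancellation of the ten-dimensional anomaly is the Green--Schwarz identity. Since $-c/(x-2)$ is the $\cA$-genus of the $C^2$ bundle, the identity can be written as
\be
\frac{P(K)}{c}+\frac14\left[\cA(\cT)\,\frac{\ch\,\cT-2+2x+2\,\ch E}{x-2}\right]_8=0 .\label{GS}
\ee

\section{Anomaly of Orbifold Theories}

The subgroup of $O(5)$ that preserves a given $(1,0)$ supersymmetry is $SU(2)_L\times Z_2$. The generator $\sigma$ of $Z_2$ reflects $R$ and sends $C$ to $-C$. Let $\Gamma$ be a finite subgroup not contained in $SU(2)_L$, and put
\be
\Gamma_0=\Gamma\cap SU(2)_L,\qquad \Gamma_1=\{g\in SU(2)_L:\ g\sigma\in\Gamma\}.
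\ee
The set $\Gamma_1$ is a coset of $\Gamma_0$, and $R^5/\Gamma$ contains one half-line of $C^2/\Gamma_0$ singularities. We turn on no discrete $C$-field.

If $\Gamma_1=\Gamma_0$, there is a wall, and we must choose a holonomy $\rho:\Gamma_0\to E_8$. If not, $\hat\Gamma=\Gamma_0\cup\Gamma_1$ is a subgroup of $SU(2)$ that contains $\Gamma_0$ with index two. The $Z_2$ quotients of the finite subgroups of $SU(2)$ then give four families:
\be
\begin{array}{c|cccc}
 &{\rm I}&{\rm II}&{\rm III}&{\rm IV}\\ \hline
(\hat\Gamma,\Gamma_0)&(Z_{2k},Z_k)&(\mathbb D_n,Z_{2n})&(\mathbb D_{2n},\mathbb D_n)&(\mathbb O,\mathbb T)\\
\mathfrak g&su(k)&su(2n)&so(2n+4)&e_6
\end{array}
\ee
Here $\mathbb D_n$ is binary dihedral of order $4n$, and $\mathbb T,\mathbb O,\mathbb I$ are the binary polyhedral groups. In family III we take $n\geq2$. Family I with $k=1$ is $R^5/Z_2$, and with $k=2$ it coincides with family II at $n=1$.

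\subsection{Inflow mediated by $C$}

A fundamental domain of the link is the northern hemisphere of $S^4$ divided by $\Gamma_0$. Let $\tau$ be an invariant Thom form supported in the interior of the hemisphere. It equals $c$ at the pole, and the fiber integral of $\tau^j$ is $c^{j-1}$ for $j\geq 1$. Let $Q$ be the flux through the link.

With a wall, the boundary condition gives $G=K+\gamma Q\tau$. Without a wall, $G$ must be odd under $\Gamma_1\sigma$, which exchanges the two hemispheres. This excludes any term pulled back from the world-volume, and leaves $G=\gamma Q\tau$ on the northern hemisphere. We cover both cases by setting $K=0$ and $E=0$ when there is no wall. The value at the pole and the contribution of the link are then
\be
\cG=K+\gamma Qc,\qquad
\frac1\gamma\int P(K+\gamma Q\tau)=\frac{P(\cG)-P(K)}{\gamma c}. \label{link}
\ee

To relate $Q$ to the number of branes, we resolve $C^2/\Gamma_0$ to a smooth ALE space $X$. With a wall, $\int_Xp_1=-2\chi$ gives
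\be
Q=\nu-\frac\chi2. \label{Qwall}
\ee
Here $\nu$ is the number of M5-branes plus the $E_8$ instanton number, so its fractional part is the Chern--Simons invariant of $\rho$.

Without a wall, choose a K\"ahler class invariant under $\hat\Gamma/\Gamma_0=Z_2$. The involution preserves the hyperk\"ahler structure, so it has isolated fixed points, say $f$ of them. Each gives an $R^5/Z_2$ point of $(X\times R)/Z_2$, with charge $-1/2$ as measured on the quotient \cite{witten,dm}. Resolving the $f$ singular points of $X/Z_2$ produces the ALE space of $\hat\Gamma$, so $\chi(\hat\Gamma)=\chi/2+3f/2$. This gives
\be
Q=N-\frac f2,\qquad f=k,\ 2,\ n+1,\ 3\quad\hbox{for I, II, III, IV}, \label{Qfree}
\ee
where $N$ is the number of M5-branes.

\subsection{Inflow due to the fixed point}

The one-loop anomaly of the bulk fields is a regulated trace with the projector $\frac1{2\gamma}\sum_{\Gamma}$ inserted. The term belonging to a group element is supported on its fixed locus, and depends only on the geometry near that locus.

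We may therefore replace $R$ by a circle, which breaks none of the rotations of $C^2$. Massive modes on the circle are not anomalous. The zero modes that are even under $\sigma$ include a Majorana--Weyl gravitino and a Majorana--Weyl spinor of opposite chirality. Their index density is $\frac12\cA\,(\ch\,T_{10}-2)$, where $T_{10}$ is the ten-dimensional tangent bundle. The odd zero modes have the opposite chiralities, and the bosons are not chiral.

An insertion of $g\in\Gamma_0$ thus gives zero. An insertion of $g\sigma$ gives twice the $g$-equivariant density of the even modes, shared equally between the two fixed points on the circle. One fixed point therefore receives $1/2\gamma$ times that density. If there is a wall, its gaugino has density $\frac12\cA\,\ch E$ and enters with weight $1/\gamma$, because it is projected by $\Gamma_0$ only.

For $g\neq1$ we apply the fixed-point formula \cite{as}. It replaces each Chern character by its equivariant version $\ch_g$, and divides $\cA(\cT)$ by the difference of the equivariant characters of the two half-spin bundles of $C^2$. These bundles are the doublets of $SU(2)_R$ and $SU(2)_L$. Supersymmetry requires the lift of $g$ to act trivially on the first, so the denominator is $\pm(x-t_g)$, with a sign independent of $g$. The complexified $C^2$ bundle is the product of the two doublets, so $\ch_gT_{10}=\ch\,\cT+t_gx$. The contribution is
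\be
\Phi=\frac1{4\gamma}\sum_{g\in\Gamma_1,\;g\neq1}
\left[\cA(\cT)\,\frac{\ch\,\cT-2+t_gx+2\,\ch_gE}{x-t_g}\right]_8 . \label{Phi}
\ee
In $\ch_gE$, the matrix $\rho(g)$ is inserted in the adjoint trace, and the $E_8$ background lies in the commutant of $\rho$.

The overall sign in (\ref{Phi}) is that of the ten-dimensional chirality, which is the same for all $\Gamma$. It is fixed by the wall: the term with $g=1$ must cancel the integral of $P(K)$ over $C^2$, and (\ref{GS}) shows that our sign does this. For a wall with cyclic $\Gamma_0$, (\ref{Phi}) is the sum introduced in \cite{zhang}. The same kind of normal bundle factor is familiar from inflow onto orientifold planes \cite{ss}.

The anomaly is the sum of (\ref{link}), (\ref{line}) and (\ref{Phi}):
\be
A=\frac{P(\cG)-P(K)}{\gamma c}-\cG\,(J+\kappa)-\frac12I_V(F)+\Phi .\label{main2}
\ee
This is manifestly a polynomial. Without a wall it is (\ref{main}) as it stands. With a wall, (\ref{GS}) turns $-P(K)/\gamma c$ into the $g=1$ term of the sum, and we again obtain (\ref{main}). It counts all degrees of freedom at the origin, including any free hypermultiplets.

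\subsection{The case of $R^5/Z_2$}

Here $\gamma=1$ and $\Gamma_1=\{-1\}$. We may restore the $SU(2)_L$ background by replacing $t_g$ with $-x'$, where $x'$ is the Chern character of its doublet. Nothing is lost by restricting $SO(5)$ to $SO(4)$, since $p_1(\cN)$ and $p_2(\cN)$ remain independent. We have $xx'=\ch\,\cN-1$ and $x+x'=4(1+p_1(\cN)/8+\cdots)$. With $\delta=p_1-p_1(\cN)$, the numerator of (\ref{Phi}) is
\be
\ch\,\cT-1-\ch\,\cN=\delta+\frac{\delta\,(p_1+p_1(\cN))}{12}+\frac{p_2(\cN)-p_2}{6}+\cdots .
\ee
Multiplying by $\frac1{16}(1-p_1/24-p_1(\cN)/8+\cdots)$ gives
\be
\Phi=\frac1{16}\left(\frac{\delta^2}{24}+\frac{p_2(\cN)-p_2}{6}\right)=\frac{\cJ_8}{2}.
\ee
This is the value that Yi inferred from $T^5/Z_2$. Adding half the HMM integral for charge $2Q$, we find
\be
A=\left(Q+\frac12\right)\cJ_8+(4Q^3-Q)\,\frac{p_2(\cN)}{24},
\ee
which is (\ref{yi}) at $Q=N-1/2$. It vanishes only at $Q=-1/2$, which confirms the charge of the empty fixed point.

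The mismatch in \cite{yi} can now be located. That estimate counts zero modes on $T^5$, and in effect uses $(x+x')/16$ in place of $1/(x+x')$. The replacement shifts $\Phi$ by $p_1(\cN)\,\delta/64$, which is exactly the reported discrepancy. Since $SO(5)$ does not act on $T^5$, the zero modes need not reproduce the dependence on $\cN$. No counter-term is required.

\subsection{The coefficients}

To expand (\ref{main2}), define
\be
s_j=\frac1\gamma\sum_{g\in\Gamma_1,\;g\ne1}\frac1{(2-t_g)^j},\qquad
\tilde s_j=\frac1\gamma\sum_{g\in\Gamma_1,\;g\ne1}\frac{\tr_{248}\,\rho(g)}{(2-t_g)^j}.
\ee
In the numerator of (\ref{Phi}), write $t_gx=x^2-x(x-t_g)$, and use
\begin{align}
\cA(\cT)(\ch\,\cT-2+x^2)&=8+\left(\tfrac23p_1-4c\right)+\left(8\cA_8+8I_8+\tfrac43c^2\right)+\cdots,\\
\frac1\gamma\sum_{g\ne1}\frac1{x-t_g}&=s_1+s_2\,c+\left(s_3-\frac{s_2}{12}\right)c^2+\cdots .
\end{align}
It is convenient to write $\cG=qc-w$. Without a wall, $q=\gamma Q$ and $w=0$. With a wall, $q=\gamma Q+1/2$ and $w=p_1/4+\kappa_E$.

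The part of $A$ that is independent of flavor backgrounds is
\be
\frac{\alpha}{24}\,c^2+\frac{\beta}{48}\,cp_1+d\,\cA_8-\frac{m}{32}\,p_1^2,
\ee
where
\begin{align}
\alpha&=\frac{D-1}2+\frac{4q^3}{\gamma}-2q\chi+8s_1-28s_2+48s_3+\big\{12\tilde s_3-\tilde s_2\big\},\nonumber\\
\beta&=\frac{D-1}2+\frac q\gamma-q\chi+2s_1+8s_2+\Big\{\chi-\frac{12q^2-3}{2\gamma}-\tilde s_2\Big\},\label{coef}\\
d&=\frac{D-1}2+30Q+62s_1+\Big\{\frac1{2\gamma}+\frac{\tilde s_1}2\Big\},\qquad
m=Q+2s_1-\Big\{Q+\frac\chi6\Big\}.\nonumber
\end{align}
Terms in braces are present only with a wall. The terms that contain $F$ are
\be
\frac{\tr_{adj}F^4}{48}+\kappa\left(\frac h{24}\,p_1+w-\Big(q-\frac h2\Big)c\right). \label{AF}
\ee
For trivial $\rho$ we have $\tilde s_j=248s_j$ and $\ch E=248-60\kappa_E+6\kappa_E^2+\cdots$. The remaining terms are then
\be
(Q+6s_1)\,\frac{\kappa_E^2}{2}+\Big(Q+\frac{\chi}{12}+5s_1\Big)\frac{p_1\kappa_E}{4}-\ell\,c\,\kappa_E,
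\qquad \ell=\frac{4q^2-1}{8\gamma}-s_1+30s_2 . \label{AE}
\ee

The $s_j$ reduce to sums over cyclic groups. For a finite group $H\subset SU(2)$, let $U_j(H)=\sum_{g\neq1}(2-t_g)^{-j}$. Expanding $\sum_{g\in Z_k}(2\cosh y-t_g)^{-1}=k\coth(ky/2)/(2\sinh y)$ in $y$ gives
\be
U_{1,2,3}(Z_k)=\frac{k^2-1}{12},\quad \frac{(k^2-1)(k^2+11)}{720},\quad
\frac{(k^2-1)(2k^4+23k^2+191)}{60480}.
\ee
Grouping elements by their rotation axes, and suppressing $j$, we have
\begin{align}
U(\mathbb D_n)&=U(Z_{2n})+nU(Z_4)-nU(Z_2),\nonumber\\
U(\mathbb T)&=3U(Z_4)+4U(Z_6)-6U(Z_2)=\left(\tfrac{167}{12},\tfrac{1505}{144},\tfrac{15659}{1728}\right),\nonumber\\
U(\mathbb O)&=6U(Z_4)+4U(Z_6)+3U(Z_8)-12U(Z_2)=\left(\tfrac{383}{12},\tfrac{4529}{144},\tfrac{70091}{1728}\right),\label{U}\\
U(\mathbb I)&=15U(Z_4)+10U(Z_6)+6U(Z_{10})-30U(Z_2)=\left(\tfrac{1079}{12},\tfrac{87109}{720},\tfrac{2119447}{8640}\right).\nonumber
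\end{align}
With a wall, $s_j=U_j(\Gamma_0)/\gamma$. In particular $s_1=\chi/12$, so $m=0$ and both parentheses in (\ref{AE}) equal $\nu$. Without a wall, $s_j=(U_j(\hat\Gamma)-U_j(\Gamma_0))/\gamma$, which gives
\be
\begin{array}{c|ccc}
&s_1&s_2&s_3\\ \hline
{\rm I}&k/4&k(k^2+2)/48&k(2k^4+5k^2+8)/960\\
{\rm II}&1/2&1/4&1/8\\
{\rm III}&(n+1)/4&(2n^3+n+3)/24&(8n^5+5n^3+2n+15)/240\\
{\rm IV}&3/4&7/8&21/16
\end{array} \label{s}
\ee
In each row $4s_1=f$, so $m=N$.

\section{Tensor Branch Anomaly}

The derivation above is a low-energy argument in M-theory, and it assumes that the bulk has no further anomalous coupling at the origin. We now test it against field theory. We show that (\ref{main}) equals the tensor branch anomaly term by term, for the four families and for D- and E-type walls with trivial holonomy. The proof is by induction on the number of branes.

\subsection{Adding an M5-brane}

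Let $\Gamma_0\neq1$, and suppose that a theory has anomaly $A_Q(F)$ given by (\ref{main}). To add a brane, we attach minimal conformal matter, gauge the diagonal $\mathfrak g$, and include one tensor multiplet. Under $Q\to Q+1$ the form $\cG$ shifts by $\gamma c$, while the fixed-point sum does not change. Hence
\be
A_{Q+1}(F')-A_Q(F)=\frac{\cG^2+\gamma c\,\cG}{2}+\frac{\gamma^2c^2}{6}+I_8-\gamma c\,(J+\kappa')
+\cG(\kappa-\kappa')+\frac{I_V(F)-I_V(F')}{2}.
\ee
Subtracting (\ref{cm}), we obtain
\be
A_{Q+1}(F')=A_Q(F)+A_{cm}+I_V(F)+I_T+\frac12\left(\cG+\frac{\gamma c}2+\kappa-\kappa'\right)^2 . \label{step}
\ee
The Green--Schwarz term of the new tensor is the square of a four-form, and it must cancel all dependence on $F$. This determines it uniquely \cite{osty}. The left side of (\ref{step}) is independent of $F$, so the last term is that Green--Schwarz term, and the new theory has anomaly $A_{Q+1}$. It remains to check one starting theory in each series.

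\subsection{The starting theories}

We label each tensor by its self-pairing, with its gauge algebra written above. Two entries in braces are both attached to the entry that follows them. The starting theories are
\begin{align*}
{\rm I}\ (k\ge3):\quad&\{2,\ 2\}\ \ \nd{su_2}2\ \ \nd{su_3}2\ \cdots\ \nd{su_{k-1}}2\ \ [su_k]\quad\hbox{and a free fundamental of $su_k$},\\
{\rm II}:\quad&\{\nd{su_n}2,\ \nd{su_n}2\}\ \ [su_{2n}],\\
{\rm III}:\quad&\{\nd{su_2}2,\ \nd{su_2}2\}\ \ \nd{so_7}3\ \ 1\ \ \nd{so_9}4\ \ \nd{sp_1}1\ \ \nd{so_{11}}4\ \cdots\ \nd{so_{2n+3}}4\ \ \nd{sp_{n-2}}1\ \ [so_{2n+4}],\\
{\rm IV}:\quad&\{\nd{su_3}3\ 1,\ \ \nd{su_3}3\ 1\}\ \ [e_6],\\
\mathbb D_n:\quad&[e_8]\ \ 1\ \ 2\ \ \nd{su_2}2\ \ \nd{g_2}3\ \ 1\ \ \nd{so_9}4\ \ \nd{sp_1}1\ \cdots\ \nd{so_{2n+3}}4\ \ \nd{sp_{n-2}}1\ \ [so_{2n+4}],\\
\mathbb T:\quad&[e_8]\ \ 1\ \ 2\ \ \nd{su_2}2\ \ \nd{g_2}3\ \ 1\ \ \nd{f_4}5\ \ 1\ \ \nd{su_3}3\ \ 1\ \ [e_6],\\
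\mathbb O:\quad&[e_8]\ \ 1\ \ 2\ \ \nd{su_2}2\ \ \nd{g_2}3\ \ 1\ \ \nd{f_4}5\ \ 1\ \ \nd{g_2}3\ \ \nd{su_2}2\ \ 1\ \ [e_7],\\
\mathbb I:\quad&[e_8]\ \ 1\ \ 2\ \ \nd{su_2}2\ \ \nd{g_2}3\ \ 1\ \ \nd{f_4}5\ \ 1\ \ \nd{g_2}3\ \ \nd{su_2}2\ \ 2\ \ 1\ \ [e_8]\ \ 1 .
\end{align*}
For $n=2$, the chains III and $\mathbb D_n$ stop before $so_9$. The last entry of $\mathbb I$ is an additional E-string coupled to $\mathfrak g$.

We claim no novelty for these quivers. The last four are those of \cite{am,cm}. Family II is the D-shaped quiver of \cite{hz,chls}, and tensor branches for the orbifolds without a wall were proposed in general in \cite{okazaki}.

The matter content is the standard one. There are $2k$ fundamentals for $su_k$ on a 2, $p-8$ vectors for $so_p$ on a 4, and $2l+8$ fundamentals for $sp_l$ on a 1. On a 3, $so_7$ has two spinors and $g_2$ has one ${\bf 7}$. Neighboring gauge nodes share a bifundamental or half-bifundamental. In family II we keep all $4n^2$ hypermultiplets also for $n=1$.

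The anomaly is the sum of (\ref{mult}) over the $T$ tensor, $V$ vector and $H$ hypermultiplets, plus $\frac12\eta^{-1}_{ij}X_iX_j$, where $\eta$ is the charge pairing \cite{osty}. With the dynamical gauge fields set to zero,
\be
X_i=h_i\,c+\frac{\eta_{ii}-2}{4}\,p_1-(\hbox{instanton density of the adjacent flavor algebra}).
\ee
Here $h_i$ is the dual Coxeter number, taken to be 1 for a node without gauge algebra.

We diagonalize the quadratic form as in \cite{osty}. A node with $\eta_{ii}=1$ contributes $X_i^2/2$. It can then be removed, provided we add $X_i$ to each neighbor's four-form and lower that neighbor's self-pairing by one.

With a wall, we stop at the chain $1\,2\cdots2$. Without a wall, we reach the $D_N$ diagram, whose two short legs have equal four-forms $X_1=X_2$. In either case the remaining term is $\frac12\sum Z_j^2$. For the chain, $Z_j=X_1+\cdots+X_j$. For $D_N$, with simple roots $e_2+e_1$ and $e_j-e_{j-1}$, we have $Z_1=0$ and $Z_j=X_2+\cdots+X_j$. The full Green--Schwarz term is therefore
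\be
\frac12\sum_a\left(y_ac-\frac{p_1}4-\epsilon_a\kappa\right)^2+\frac12\sum_j\left(z_jc-w-\epsilon_j\kappa\right)^2 . \label{squares}
\ee
The first sum is over the removed nodes, and each $\epsilon$ is 0 or 1. Table 1 lists the data.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|l|l|}\hline
&$T$&$V$&$H$&$y_a$&$z_j$\\ \hline
I&$k$&$\frac{(k-1)(k-2)(2k+3)}6$&$\frac{k^3+2k}3$&none&$0,1,3,\dots,\binom k2^*$\\
II&2&$2n^2-2$&$4n^2$&none&$0,n^*$\\
III&$2n$&$27+v_n$&$16+u_n$&$1,2,\dots,(n-1)^*$&$0,2,8,\dots,(2n^2)^*$\\
IV&4&16&0&$1^*,1^*$&$0,4^*$\\ \hline
$\mathbb D_n$&$2n+1$&$17+v_n$&$8+u_n$&$1,2,\dots,(n-1)^*$&$1,2,4,9,19,\dots,(2n^2+1)^*$\\
$\mathbb T$&9&77&8&$1,1,1^*,5^*$&$1,2,4,9,25^*$\\
$\mathbb O$&10&86&16&$1,1,1^*,3^*,8^*$&$1,2,4,9,28^*$\\
$\mathbb I$&12&86&16&$1,1,1^*,1^*,2^*,4^*,9^*$&$1,2,4,9,29^*$\\ \hline
\end{tabular}
\end{center}
\begin{quote}
{\bf Table 1.} Tensor branch data. A star marks $\epsilon=1$. We abbreviate $v_n=\sum_{j=3}^n(4j^2-2j+9)$ and $u_n=\sum_{j=3}^n(4j^2-16)$.
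\end{quote}

From (\ref{mult}) and (\ref{squares}) we read off
\be
\begin{gathered}
\alpha=T-V+12\sum y_a^2+12\sum z_j^2,\qquad d=H-V+29T,\\
\beta=T-V-12\sum y_a-\Big\{12\sum z_j\Big\}.
\end{gathered}\label{tb}
\ee
Without a wall, $m$ is the number of $z$'s, so this number must be $N$. With a wall, $m=0$, and the terms in $\kappa_E$ take the form (\ref{AE}), with $\nu$ the number of $z$'s and $\ell=\sum z_j$. Thus $q$ is fixed by (\ref{Qwall}) or (\ref{Qfree}), and no free parameter is left.

We now evaluate (\ref{tb}) with Table 1, and separately (\ref{coef}) with (\ref{U}) and (\ref{s}). The first computation needs only sums of powers; for instance $\sum_{j\le k}\binom j2^2=k(k^2-1)(3k^2-2)/60$. Both computations give Table 2.

\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.5}
\setlength{\tabcolsep}{3pt}
\begin{tabular}{|c|c|c|c|c|c|}\hline
&$N$, $\nu$&$q$&$\alpha$&$\beta$&$d$\\ \hline
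I&$k$&$\frac{k^2}2$&$\frac{18k^5-40k^3+15k^2+67k-30}{30}$&$\frac{-2k^3+3k^2+11k-6}{6}$&$\frac{k^2+61k-2}2$\\
II&2&$2n$&$10n^2+4$&$4-2n^2$&$2n^2+60$\\
III&$n+1$&$2n^2+2n$&$\frac{144n^5+360n^4+280n^3-105n^2-94n+75}{15}$&$-\frac{4n^3+21n^2+2n-15}{3}$&$n^2+34n+33$\\
IV&2&12&204&$-36$&100\\ \hline
$\mathbb D_n$&$n+2$&$2n^2+2n+1$&$\frac{144n^5+360n^4+520n^3+255n^2+206n+2400}{15}$&$-\frac{28n^3+57n^2+50n+96}{3}$&$n^2+34n+64$\\
$\mathbb T$&5&37&8992&$-656$&192\\
$\mathbb O$&5&49&11468&$-772$&220\\
$\mathbb I$&5&61&12502&$-842$&278\\ \hline
\end{tabular}
\end{center}
\begin{quote}
{\bf Table 2.} Anomaly coefficients of the starting theories, common to the inflow and the tensor branch.
\end{quote}

For the four walls, (\ref{AE}) gives $\ell=\frac23n^3+n^2+\frac43n+4$, $41$, $44$ and $45$. These are the sums $\sum z_j$ in Table 1.

Only the terms containing $F$ remain. Let $b$ be the number of stars in a row of Table 1, and $R$ the representation of $\mathfrak g$ on the hypermultiplets. Exactly one $z$ in each row is starred. Agreement with (\ref{AF}) then follows from
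\be
\tr_{adj}F^4=2\,\tr_RF^4+24b\,\kappa^2,\qquad
2h\kappa=\tr_RF^2+12(b-1)\kappa, \label{traces}
\ee
together with the condition that the starred entries add up to $q-h/2$. That condition holds in every row, by inspection of the two tables.

For $su(p)$, $b=1$ and $R$ consists of $p$ fundamentals, each with $\tr F^2=2\kappa$. For $so(2n+4)$, $b=2$ and $R$ consists of $n-2$ vectors, each with $\tr F^2=4\kappa$. In these cases (\ref{traces}) follows from the usual identities, which express $\tr_{adj}F^4$ as $2p\,\tr F^4+6(\tr F^2)^2$ and $(2n-4)\,\tr F^4+3(\tr F^2)^2$ respectively. For $e_6,e_7,e_8$ we have $R=0$ and $b=3,4,6$. This matches $\tr_{adj}F^4/\kappa^2=72,96,144$ and $h=12,18,30$.

This completes the comparison. By (\ref{step}), the inflow and tensor branch anomalies agree for all $N$ or $\nu$ at or above the values in Table 2.

\subsection{Nontrivial holonomy}

We test the dependence on $\rho$ in two E-type examples, with the $E_8$ background turned off.

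First, let $\rho$ map $\mathbb T$ onto the $Z_3$ whose commutant is $su(9)$. The adjoint character is $-4$ on the sixteen elements outside the kernel, so $\tilde s_j=248s_j-84(1+3^{-j})$. At $\nu=13/3$ we have $q=21$, and (\ref{coef}) gives $(\alpha,\beta,d)=(1364,-220,116)$. The quiver
\be
[su_9]\ \ \nd{su_6}2\ \ \nd{su_3}2\ \ 1\ \ [e_6]
\ee
has $(T,V,H)=(3,43,72)$, and the coefficients of $c$ in (\ref{squares}) are $1^*,4^*,10^*$. Equation (\ref{tb}) returns the same three numbers.

Second, let $\rho$ map $\mathbb O$ onto the $Z_2$ whose commutant is $so(16)$. The character is $-8$ outside $\mathbb T$, so $\tilde s_j-248s_j=-96,-112,-168$ for $j=1,2,3$. At $\nu=5$ we have $q=49$ and $(\alpha,\beta,d)=(9564,-660,172)$. The quiver
\be
[so_{16}]\ \ \nd{sp_3}1\ \ \nd{so_{12}}4\ \ \nd{sp_1}1\ \ \nd{so_7}3\ \ \nd{su_2}2\ \ 1\ \ [e_7]
\ee
has $(T,V,H)=(6,114,112)$ and coefficients $4,2,1^*,3^*,10^*,26^*$. Again (\ref{tb}) agrees.

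In both examples $m=0$, the number of stars is as required by (\ref{traces}), and the starred entries add up to $q-h/2$. So (\ref{step}) extends the agreement to any number of additional branes.

\section{Conclusion}

We have obtained the R-symmetry, gravitational, $\mathfrak g$ and $E_8$ anomalies of M5-branes at every supersymmetric $R^5/\Gamma$ with an orientation-reversing element. Together with the OSTY result for $\Gamma\subset SU(2)$, this covers all supersymmetric orbifolds of $R^5$ without discrete $C$-field. The D-type $(2,0)$ anomaly is the case in which the fixed-point sum consists of the single element $g=-1$.

For D- and E-type walls with general holonomy, (\ref{main}) rests on the inflow derivation. We have compared it with field theory only in the cases of section 4. Since the formula needs only $\nu$ and the character of $\rho$, it can be used to test any proposed assignment of a quiver to a holonomy.

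The agreement in family I is of particular interest. Once $su(4)$ is gauged, these quivers are not in the F-theory classification \cite{mr,okazaki}. Nevertheless their anomaly is exactly what M-theory requires, for every $k$, including the term that is independent of $Q$. Anomaly matching does not prove that a conformal point exists, but this is independent support for Okazaki's conjecture that it does.

We have not treated frozen singularities, global anomalies, or the commutant of $\Gamma$ in $SU(2)_L$ beyond the case $R^5/Z_2$. The first and the last of these would need an extension of the seven-dimensional coupling (\ref{line}).

\end{document}
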